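\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[leqno]{amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\bp{\bar\partial}
\def\ddb{\partial\bar\partial}
\def\ho{\hat\omega}
\def\hg{\hat g}
\def\la{\langle}
\def\ra{\rangle}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cY{\mathcal{Y}}
\def\RR{{\rm Tr}\,Rm\wedge Rm}
\def\cof{{\rm cof}\,}

\begin{document}

\title{\textbf{Collapsing of the Anomaly flow on torus and K3 fibrations}}
\author{Claude}
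\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Anomaly flow, with no symmetry or ansatz, on Calabi-Yau threefolds smoothly fibered by complex tori or K3 surfaces over a Riemann surface of genus at least two. Starting from any conformally balanced metric with its base made sufficiently large, the flow exists for all time and collapses to a canonical metric on the base, while the rescaled fibers converge to canonical Ricci-flat metrics. For K3 fibers this requires a cohomological hypothesis. The limit is given by the first eigensection of an operator on the bundle of $(1,1)$ classes of the fibers. We also disprove a conjecture of Fei, Huang and Picard on the stationary points of the flow.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a compact complex threefold with a nowhere vanishing holomorphic $(3,0)$ form $\Omega$. Let $p:X\to\Sigma$ be a holomorphic submersion onto a Riemann surface of genus $g\geq2$, whose fibers $X_z$ are complex tori or K3 surfaces. A Hermitian metric $\omega$ on $X$ is determined by the positive $(2,2)$ form
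\[
\Psi(\omega)=\tfrac12\|\Omega\|_\omega\,\omega^2,
\]
and is called conformally balanced if this form is closed. For conformally balanced initial data, the Anomaly flow is
\begin{equation}\label{flow}
\p_t\Psi(\omega)=i\ddb\omega-\frac{\alpha'}{4}\big(\RR-\Phi\big).
\end{equation}
Here $Rm$ is the Chern curvature of $\omega$, $\alpha'\in\R$, and $\Phi$ is a fixed closed real $(2,2)$ form with the same integral over a fiber as $\RR$. For torus fibers one may take $\Phi=0$. Our aim is to describe the solutions of this system whose base is initially large.

\smallskip
The flow was introduced by Phong-Picard-Zhang \cite{PPZ1} as an approach to the Hull-Strominger system \cite{Hull,Str}. Its long-time behavior is known in several cases where it reduces to a scalar equation or an ODE: the Fu-Yau ansatz \cite{FY,PPZ3}, conformally K\"ahler metrics with $\alpha'=0$ \cite{PPZ4}, and invariant metrics on Lie groups \cite{PPZ5}. For the full system there are extension criteria \cite{PPZ2,Suan} and a stability theorem near K\"ahler Ricci-flat metrics \cite{BV}. It is suggested in \cite{PPZ4} that on a non-K\"ahler manifold the asymptotics of the flow should measure the failure of the K\"ahler property.

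\smallskip
The work closest to ours is that of Fei-Huang-Picard \cite{FHP}. They consider generalized Calabi-Gray manifolds \cite{Fei1}, which are pullbacks of the twistor family of a hyperk\"ahler $4$-manifold by a map $\varphi:\Sigma\to\C\mathbb{P}^1$. The ansatz $\omega_f=e^{2f}\ho+e^f\omega'$, with $\omega'$ the hyperk\"ahler metric on the fibers, reduces (\ref{flow}) to an equation for one function $f$ on $\Sigma$. They prove that for large $f$ the normalized flow collapses to $q_1^2\ho$, where $q_1$ is the first eigenfunction of a Schr\"odinger operator. Both the twistor structure and the ansatz are essential to that proof. We show that the phenomenon depends on neither.

\smallskip
To state the result, let $\ho=p_*(i\Omega\wedge\bar\Omega)$, which is a metric on $\Sigma$. Let $\cH\to\Sigma$ be the bundle with fibers $H^{1,1}(X_z,\R)$. The intersection form $\la\cdot,\cdot\ra$ makes $\cH$ a Lorentzian bundle. In \S\ref{sec-L} we construct from the period map an elliptic operator $L$ on $\cH$. We prove that it has a unique eigensection $q$ with values in the positive cone and with $\int_\Sigma\la q,q\ra\ho=1$, and that
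\[
Lq=\eta q,\qquad \eta\geq\frac{4\pi(g-1)}{\int_\Sigma\ho}>0.
\]
We set
\[
\omega_\Sigma=\la q,q\ra\,\ho,\qquad \cM(t)=\frac1{3!}\int_X\|\Omega\|_{\omega(t)}\,\omega(t)^3 .
\]
Replacing $\Psi(t)$ by $c\Psi(ct)$ only changes $\alpha'$, so we normalize conformally balanced metrics by $\int_{X_z}\Psi=1$.

\begin{thm}\label{main}
Let $\omega_0$ be any conformally balanced metric on $X$. Let $\theta_0$ be any smooth family of K\"ahler metrics on the fibers, and let $U_0=[\theta_0]$ be the corresponding section of $\cH$. If the fibers are K3 surfaces, assume that $q$ and $e^{tL}U_0$, $t\geq0$, are K\"ahler classes on every fiber. Then for all sufficiently large $\lambda$, the flow (\ref{flow}) with initial data
\begin{equation}\label{data}
\Psi(\omega(0))=\Psi(\omega_0)+\lambda\,\theta_0\wedge p^*\ho
\end{equation}
exists for all time and has the following properties.
\begin{enumerate}
\item[(a)] $|Rm|_{\omega(t)}\leq C\lambda^{-1}e^{-\eta t}$, with $C$ independent of $\lambda$ and $t$.
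\item[(b)] $e^{-2\eta t}\cM(t)$ has a positive limit, and $\omega(t)/\cM(t)\to p^*\omega_\Sigma$ exponentially fast in every $C^k$. Moreover $(X,\omega(t)/\cM(t))\to(\Sigma,\omega_\Sigma)$ in the Gromov-Hausdorff sense.
\item[(c)] $(2\cM(t))^{-1/2}\omega(t)|_{X_z}$ converges smoothly, uniformly in $z$, to the K\"ahler Ricci-flat metric in the class $q(z)$.
\end{enumerate}
\end{thm}

The limits and the rate $\eta$ depend only on $(X,\Omega,p)$. In particular the flow forgets the K\"ahler classes $U_0$ with which the fibers started. The form $\theta_0\wedge p^*\ho$ is $i\ddb$-exact when $U_0=q$, and this gives the following consequence.

\begin{cor}\label{cor}
Suppose that $q$ is a K\"ahler class on every fiber. This holds whenever the fibers are tori, and for every generalized Calabi-Gray manifold. Then every Bott-Chern class $[\Psi(\omega_0)]$ of conformally balanced metrics contains a nonempty $C^\infty$-open set of initial metrics for which the flow exists for all time and satisfies (b) and (c).
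\end{cor}

Theorem \ref{main} is a non-K\"ahler counterpart of the collapsing theorems for the K\"ahler-Ricci flow on Calabi-Yau fibrations \cite{ST,TWY}. There the flow is a scalar equation, and the classes of the fibers are fixed up to scale by the initial data. Here the flow is a system, fully nonlinear when $\alpha'\neq0$, and the classes of the fibers are among the unknowns. The proof separates two time scales. In time of order $\lambda^{-1}$ the fibers become nearly Ricci-flat, following the Monge-Amp\`ere flow of \cite{PPZ4}. Afterwards their classes follow the linear equation $\p_tU=LU$. Reducing a geometric equation to one for a section of the cohomology bundle of the fibers is an idea familiar from Donaldson's adiabatic limit for $G_2$ structures \cite{Don}.

\smallskip
Our second result concerns stationary points. On a generalized Calabi-Gray manifold, the de Rham class of $\Psi(\omega_f)$ is determined by the conserved vector
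\[
V=\int_\Sigma e^fN\,\ho\in\R^3,
\]
where $N:\Sigma\to S^2$ is $\varphi$ composed with stereographic projection. Fei-Huang-Picard conjectured that there is no stationary point with $V=0$ (\cite[\S3.3]{FHP}, see also \cite{Fei2}). This is false.

\begin{thm}\label{V=0}
For each $n\geq1$ there is a generalized Calabi-Gray manifold over a surface of genus $3n+1$ which carries, for every $\alpha'>0$, a smooth solution $\omega_f$ of the Hull-Strominger system with $V=0$.
\end{thm}

The paper is organized in the following way. In \S\ref{sec-2} we write the flow as a parabolic system and study $L$. In \S\ref{sec-3} we rescale the equation and prove estimates which are uniform as the fibers collapse. Theorem \ref{main} and Corollary \ref{cor} are proved in \S\ref{sec-4}. Theorem \ref{V=0} is proved in \S\ref{sec-5}, which is independent of the rest. In \S\ref{sec-6} we describe what remains open.

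\section{Anomaly flow on fibrations over Riemann surfaces}\label{sec-2}

\subsection{Setup and notation}

We use the convention $\|\Omega\|^2_\omega\,\omega^3/3!=i\Omega\wedge\bar\Omega$, and we omit $p^*$. Given a local coordinate $z$ on $\Sigma$, write $\Omega=dz\wedge\sigma$, where $\sigma$ is a holomorphic family of holomorphic $2$-forms on the fibers. Then
\[
\ho=i\hg\,dz\wedge d\bar z,\qquad \hg=\int_{X_z}\sigma\wedge\bar\sigma,\qquad i\Omega\wedge\bar\Omega=\ho\wedge\nu,
\]
where $\nu=\sigma\wedge\bar\sigma/\hg$ has mass one on each fiber.

For a K\"ahler class $U$ on $X_z$, let $\theta_U$ be its Ricci-flat representative \cite{Yau}, so that $\theta_U^2=\la U,U\ra\nu$. The K\"ahler classes form an open subset of $\cH$, on which $\theta_U$ depends smoothly on $(z,U)$ by the implicit function theorem. Let $\cC\subset\cH$ be the component of $\{\la U,U\ra>0\}$ containing them. For tori, every class in $\cC$ is K\"ahler.

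We write $\|\cdot\|_\ell$ for the Sobolev $H^\ell$ norm, on $X$ or on $\Sigma$, with respect to fixed metrics.

\subsection{The flow as a parabolic system}

A real $(2,2)$ form $\Theta$ defines a Hermitian tensor $\Theta^\sharp$ by
\[
\Theta\wedge i\,dz^a\wedge d\bar z^b=(\Theta^\sharp)^{a\bar b}\,i\Omega\wedge\bar\Omega .
\]
Let $P=\Psi(\omega)^\sharp$. In coordinates with $\Omega=dz^0\wedge dz^1\wedge dz^2$ we have $P^{a\bar b}=\det(g_{c\bar d})^{1/2}g^{a\bar b}$. Hence $(g_{a\bar b})$ is the cofactor matrix of $P$:
\begin{equation}\label{cof}
(g_{a\bar b})=\cof P,\qquad \frac1{3!}\|\Omega\|_\omega\,\omega^3=\det P\cdot i\Omega\wedge\bar\Omega .
\end{equation}
The form $\Psi$ is closed exactly when $\p_aP^{a\bar b}=0$. Define
\[
\cQ(P)^{a\bar b}=P^{c\bar d}\p_c\p_{\bar d}P^{a\bar b}-\p_cP^{a\bar d}\,\p_{\bar d}P^{c\bar b}.
\]
This expression is independent of the holomorphic coordinates. It is the operator of Ustinovskiy's Hermitian curvature flow \cite{Ust}, and for $\alpha'=0$ the next lemma is a form of a theorem of Fei-Phong \cite{FP}.

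\begin{lem}
For conformally balanced initial data, (\ref{flow}) is equivalent to
\begin{equation}\label{Pflow}
\p_tP=\cQ(P)-\frac{\alpha'}4(\RR-\Phi)^\sharp .
\end{equation}
\end{lem}

\begin{proof}
By (\ref{cof}), $(i\ddb\omega)^\sharp$ has components $\p_c\p_{\bar d}(P^{a\bar b}P^{c\bar d}-P^{a\bar d}P^{c\bar b})$. This equals $\cQ(P)$ when $\Psi$ is closed, so (\ref{flow}) implies (\ref{Pflow}). Conversely, since $\RR-\Phi$ is closed, the divergence $S^{\bar b}=\p_aP^{a\bar b}$ of a solution of (\ref{Pflow}) satisfies
\[
\p_tS^{\bar b}=P^{c\bar d}\p_c\p_{\bar d}S^{\bar b}-\p_cS^{\bar d}\,\p_{\bar d}P^{c\bar b}.
\]
Thus $S=0$ is preserved.
\end{proof}

In all our applications the principal symbol of (\ref{Pflow}) is a small perturbation of the scalar symbol of $P^{c\bar d}\p_c\p_{\bar d}$. The system is then strongly parabolic. It has a unique smooth solution for a short time, which continues as long as it stays positive, uniformly parabolic and bounded in $C^5$.

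\subsection{An operator on the base}\label{sec-L}

Let $\nabla^{GM}$ be the flat connection on the bundle with fibers $H^2(X_z,\C)$, and let $D$ be its orthogonal projection to $\cH$. We have $\nabla^{GM}_{\bar z}[\sigma]=0$ and $\nabla^{GM}_z[\sigma]\equiv\xi$ modulo $[\sigma]$, for a class $\xi$ of type $(1,1)$. Differentiating $\hg=\la\sigma,\bar\sigma\ra$, we find that the Gauss curvature of $\ho$ is
\begin{equation}\label{kappa}
\kappa=-\hg^{-1}\p_z\p_{\bar z}\log\hg=-\hg^{-2}\la\xi,\bar\xi\ra .
\end{equation}
Let $\Delta_D=\hg^{-1}(D_zD_{\bar z}+D_{\bar z}D_z)$ be the connection Laplacian. We define
\begin{equation}\label{L}
LU=\tfrac12\Delta_DU+BU,\qquad BU=\hg^{-2}\,{\rm Re}\big(\la U,\xi\ra\bar\xi\big).
\end{equation}
This operator is elliptic, and it is symmetric for the indefinite pairing $\int_\Sigma\la\cdot,\cdot\ra\ho$. It is the operator induced by $i\ddb$ on the classes of the fibers.

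\begin{lem}\label{test}
To each section $W$ of $\cH$ one can associate a real $(1,1)$ form $\chi_W$ on $X$, depending $C^\infty(\Sigma)$-linearly on $W$, with the following properties. Its restriction to each fiber is closed with class $W$, and
\[
i\ddb\chi_W=\ho\wedge\vartheta_W,
\]
where $\vartheta_W$ is a family of closed $(1,1)$ forms on the fibers with class $LW$.
\end{lem}

\begin{proof}
Using a partition of unity, we may assume that $W$ is supported in a coordinate disc. Over the disc, choose closed real $2$-forms $\gamma_a$ which give a basis of $H^2$ of the fibers. After adding exact forms, their restrictions to the fibers are harmonic for a fixed family of K\"ahler metrics. Write $W=\sum u_a[\gamma_a]$ and put $\chi_W=\sum u_a\gamma_a^{1,1}$. On each fiber this is the harmonic representative of $W$. Since $\p\gamma_a^{1,1}=-\bp\gamma_a^{2,0}$,
\begin{equation}\label{ddchi}
i\ddb\chi_W=\sum i\ddb u_a\wedge\gamma_a^{1,1}+2{\rm Re}\sum i\bp u_a\wedge\bp\gamma_a^{2,0}.
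\end{equation}
Let $\tilde\sigma$ be a smooth $(2,0)$ form with $dz\wedge\tilde\sigma=\Omega$. Then $\bp\tilde\sigma=dz\wedge\tilde\xi$, and the Dolbeault class of $\tilde\xi|_{X_z}$ is $\xi$. By harmonicity,
\[
\gamma_a^{2,0}=\hg^{-1}\la\gamma_a,\bar\sigma\ra\tilde\sigma+dz\wedge\mu_a
\]
for some $(1,0)$ forms $\mu_a$. Hence (\ref{ddchi}) has the form $\ho\wedge\vartheta_W$. The form $\vartheta_W$ is closed on the fibers because (\ref{ddchi}) is closed, and the $\mu_a$ do not contribute to its class. From $\la W,\bar\sigma\ra=0$ we get $\la\nabla^{GM}_{\bar z}W,\bar\sigma\ra=-\la W,\bar\xi\ra$. Therefore
\[
\hg\,[\vartheta_W]=(\nabla^{GM}_z\nabla^{GM}_{\bar z}W)^{1,1}+2\hg^{-1}{\rm Re}\big(\la W,\bar\xi\ra\xi\big).
\]
Finally, $\nabla^{GM}_{\bar z}W=D_{\bar z}W-\hg^{-1}\la W,\bar\xi\ra[\sigma]$. So the first term on the right equals $D_zD_{\bar z}W-\hg^{-1}\la W,\bar\xi\ra\xi$. Taking real parts gives $[\vartheta_W]=LW$.
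\end{proof}

\subsection{The first eigensection}

As the pairing is indefinite, the first eigensection cannot be found by minimization. We use the cone $\cC$ instead.

\begin{prop}\label{PF}
There is a smooth section $q$ of $\cC$ with $Lq=\eta q$ and $\int_\Sigma\la q,q\ra\ho=1$, and we have $\eta\int_\Sigma\ho\geq4\pi(g-1)$. The semigroup $e^{t(L-\eta)}$ preserves sections of $\cC$. On each Sobolev space $H^\ell$, $\ell\in\mathbb{Z}$, it is uniformly bounded and converges exponentially to
\[
U\mapsto\Big(\int_\Sigma\la U,q\ra\ho\Big)q .
\]
In particular, $q$ is the only normalized eigensection with values in $\cC$.
\end{prop}

\begin{proof}
Let $\p_tU=LU$, and let $D_1,D_2$ denote derivatives along an orthonormal frame of $\Sigma$. Where $U\in\cC$, write $U=u\,n$ with $u>0$ and $\la n,n\ra=1$. The intersection form is negative definite on $n^\perp$, so
\begin{equation}\label{u-ineq}
(\p_t-\tfrac12\Delta)u=\Big(\la Bn,n\ra-\tfrac12\sum\la D_in,D_in\ra\Big)u\geq\hg^{-2}|\la n,\xi\ra|^2u\geq\max(0,-\kappa)\,u .
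\end{equation}
By the maximum principle, sections of $\cC$ are preserved. By approximation so are continuous sections of $\bar\cC$, and for these $u=\la U,U\ra^{1/2}$ satisfies $u(t)\geq e^{(t-t')\Delta/2}u(t')$ when $t\geq t'$.

We claim that a nonzero continuous section of $\bar\cC$ lies in $\cC$ at all positive times. If not, the last inequality shows that $\la U,U\ra\equiv0$ on some $\Sigma\times[0,t_0]$. Applying $\p_t-\frac12\Delta$ gives
\[
\la BU,U\ra=\tfrac12\sum\la D_iU,D_iU\ra .
\]
The left side is nonnegative. Where $U\neq0$ the right side is nonpositive, because $D_iU$ is orthogonal to the null vector $U$. So at these points $\la U,\xi\ra=0$ and $D_iU$ is a multiple of $U$. Where $U=0$ we have $DU=0$, since $\bar\cC$ contains no line.

Fix a section $n_0$ of $\cC$ and put $h=\la U,n_0\ra$, which is comparable to $|U|$. By the above, $|DU|\leq C(|dh|+h)$, and hence $|(\p_t-\frac12\Delta)h|\leq C(|dh|+h)$. The strong maximum principle gives $h>0$ for $0<t\leq t_0$. Thus $\xi$ is everywhere orthogonal to a nonzero real null vector, and (\ref{kappa}) gives $\kappa\geq0$. This contradicts $g\geq2$ and proves the claim.

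So $e^L$ is a compact operator on $C^0(\Sigma,\cH)$ which maps every nonzero element of the cone of sections of $\bar\cC$ into the interior of that cone. By the Krein-Rutman theorem \cite{KR}, its spectral radius $e^\eta$ is an algebraically simple eigenvalue with an eigenvector $q$ in the interior, and all other eigenvalues have smaller modulus. Simplicity gives $Lq=\eta q$, and the symmetry of $L$ identifies the spectral projection. The statement on $H^\ell$ follows because $e^L$ is smoothing. Lastly, apply (\ref{u-ineq}) to $e^{\eta t}q$, divide by $u$ and integrate. This gives $\eta\int\ho\geq-\int\kappa\,\ho=4\pi(g-1)$.
\end{proof}

\begin{rmk}\label{exact}
Let $\theta$ be any smooth family of closed real $(1,1)$ forms on the fibers with class $q$. By the $\ddb$-lemma on the fibers, $\vartheta_q-\eta\theta=i\ddb\phi$ along the fibers for a smooth function $\phi$ on $X$. Hence $\eta\,\theta\wedge\ho=i\ddb(\chi_q-\phi\ho)$.
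\end{rmk}

\begin{rmk}\label{CG}
On a generalized Calabi-Gray manifold, $[\omega']$ is $D$-parallel and $\xi$ is a multiple of it. Thus $L(u[\omega'])=(\frac12\Delta u-\kappa u)[\omega']$. It follows that $q$ is a constant multiple of $q_1[\omega']$, where $q_1$ is the eigenfunction used in \cite{FHP}. In particular $q$ is a K\"ahler class on every fiber. Since $\eta$ is simple, this persists under small deformations of the fibration. Examples are the pullbacks of the deformed twistor families of K3 surfaces studied in \cite{BKS,GS}.
\end{rmk}

\section{General properties of the rescaled equation}\label{sec-3}

\subsection{Rescaling}

Fix a smooth splitting $T^{1,0}X=p^*T\Sigma\oplus T_{X/\Sigma}$. In local coordinates with $\Omega=dz\wedge dw^1\wedge dw^2$, the horizontal lift of $\p_z$ is $Z=\p_z+A^j\p_{w^j}$.

For torus fibers we make a special choice. Over a disc, $X$ is the quotient of the trivial $\C^2$ bundle by a holomorphically varying lattice. We take $w$ to be linear coordinates on $\C^2$, and $A(z,\cdot)$ to be the real linear map which sends each lattice vector to its $z$-derivative. Patching by a partition of unity on $\Sigma$ gives a global splitting for which $A$ is \emph{real affine in $w$}.

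Set
\[
s=s(t)=\lambda^{-1/2}e^{-\eta t/2},\qquad e_0=sZ,\qquad e_j=\p_{w^j},\qquad P=s^{-2}\,Y^{a\bar b}e_a\otimes\bar e_b .
\]
We regard $Y$ as a Hermitian tensor on the fixed bundle $p^*T\Sigma\oplus T_{X/\Sigma}$, and write $Y=(v,\beta,\theta)$. Here $v=\hg Y^{0\bar0}$, $\beta$ is the mixed block, and $\theta$ is the $(1,1)$ form on the fibers with $(Y^{j\bar k})=\hg\,\cof\theta$. When $Y$ is bounded, (\ref{cof}) gives
\begin{equation}\label{blocks}
\begin{gathered}
\Psi|_{X_z}=v\nu,\qquad s^2\Psi=\theta\wedge\ho+O(s),\\
s^4\omega=\frac{\theta^2}{2\nu}\,\ho+O(s),\qquad s^2\omega|_{X_z}=v\theta+O(|\beta|^2).
\end{gathered}
\end{equation}

Fix a connection $\nabla$ which preserves the splitting and is pulled back from $\Sigma$ on the first factor. For tori, we require the translation invariant frames to be parallel along the fibers. Let $\nabla_H$ and $\nabla_V$ be its horizontal and vertical parts, and let $\Delta_H$ be the trace of $\nabla_H^2$. Put
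\[
\cD=(s\nabla_H,\nabla_V),\qquad JY=(Y,\cD Y,\cD^2Y),
\]
where $\cD^2$ is symmetrized.

To compute along a fiber $\{z=0\}$, substitute $z=s\zeta$. Then $e_0=\p_\zeta+sA^j(s\zeta,w)\p_{w^j}$. So the $2$-jet of $\tilde P=s^2P$ in the coordinates $(\zeta,w)$ is a smooth function of $JY$ and $s$, up to and including $s=0$. In these coordinates $s^2\omega$ has matrix $\cof\tilde P$. Also $s^2\Theta^\sharp$ is the tensor associated to $\Theta$ by the form $d\zeta\wedge dw^1\wedge dw^2$. Thus (\ref{Pflow}) reads $s^4\p_tP=\cQ(\tilde P)+O(s^2)$, where the error is $s^2$ times a smooth function of $s$, the point and the $2$-jet of $\tilde P$. The time dependence of $s$ adds $-\eta(0,\frac12\beta,\theta)$ to $\p_tY$. We obtain
\begin{equation}\label{Yflow}
s^2\p_tY=F(s,JY),\qquad F=\cQ(\tilde P)+O(s^2),
\end{equation}
with $\cQ(\tilde P)$ expressed in the frame $e_a$. The function $F$ is smooth for $0\leq s\leq1$ and $Y>0$. Here and below we suppress the dependence on the point of $X$. At $s=0$, $F$ is the operator $\cQ$ on the product $\C\times X_z$.

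\subsection{Semi-Ricci-flat metrics}

Let $\cO$ be the set of triples $m=(v_m,\beta_m,U_m)$ over points $z\in\Sigma$, where $v_m$ is a positive number, $U_m$ is a K\"ahler class on $X_z$, and
\[
\cY(m)=(v_m,\beta_m,\theta_{U_m})>0 .
\]
The mixed block $\beta_m$ is required to be translation invariant for tori and zero for K3 surfaces. Then $\cO$ is an open subset of a vector bundle over $\Sigma$, on which we fix a metric and a compatible connection.

Each $\cY(m)$ is the inverse of a K\"ahler Ricci-flat metric on $\C\times X_z$. This metric is flat for tori and is a product for K3 surfaces. In K\"ahler normal coordinates one sees that $\cQ(\cY(m))$ is its Ricci tensor, hence zero. One sees in the same way that the linearization of $\cQ$ at $\cY(m)$ is the Lichnerowicz operator. After lowering indices, this is minus the $\bp$-Laplacian on $(1,1)$ forms.

Let $A_m$ be the restriction of the linearization to tensors independent of $\zeta$. It is self-adjoint and nonpositive for the $L^2$ product on $X_z$ given by $\cY(m)$ and $\nu$. Its kernel consists of the harmonic tensors, and is exactly the image of the derivative $\cY'(m)$ along the fibers of $\cO$. Let $\Pi_m$ be the orthogonal projection onto this kernel.

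Now let $m$ be a section of $\cO$. Integrating over $\Sigma$ gives an $L^2$ product $(\cdot,\cdot)_m$ on $X$. Let $\cL_m$ be the operator on $X$ obtained from the linearization by replacing $\p_\zeta$ with $s\nabla_Z$. Thus
\[
\cL_m=\tfrac12v_ms^2\Delta_H+A_m\ \ \mbox{(K3 surfaces)},\qquad \cL_m=\cY(m)^{a\bar b}\,\cD^2_{a\bar b}\ \ \mbox{(tori)}.
\]
From now on, $G,G_0,G_1,\dots$ denote smooth functions of the displayed arguments, of $s\in[0,1]$, and of the point.

\begin{lem}\label{structure}
(i) We have
\[
F(s,J\cY(m))=sG_0(m)+s^2\Big(\tfrac12v_m\cY'(m)\Delta m+G_1(m,\nabla m)+sG_2(m,\nabla m,\nabla^2m)\Big),
\]
where $\Pi_mG_0(m)=0$.

(ii) $\Pi_m\cL_m\psi=\frac12v_ms^2\,\Pi_m\Delta_H\psi+s\,\Pi_m(G(m)J\psi)$.

(iii) If $m$ takes values in a compact subset of $\cO$ and is bounded in $C^1$, then for small $s$
\begin{align*}
(\cL_m\psi,\psi)_m&\leq-c\big(\|\psi\|_0^2+\|\cD\psi\|_0^2\big)+C\|\Pi_m\psi\|_0^2,\\
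(\cL_m\psi,\cD^*\cD\psi)_{L^2}&\leq-c\|\cD^2\psi\|_0^2+C\big(\|\psi\|_0^2+\|\cD\psi\|_0^2\big).
\end{align*}
\end{lem}

\begin{proof}
(i) We expand (\ref{Yflow}) in $s$ at $\zeta=0$. The term of order zero is $\cQ(\cY(m))=0$. The term of order one is the linearization of $\cQ$ applied to
\[
\p_s\tilde P|_{s=0}=2{\rm Re}\Big(\zeta\,\p_z\big(\cY(m)\big)+\cY(m)^{0\bar b}A^j\,\p_{w^j}\otimes\p_{\bar b}\Big).
\]
For tori this tensor is affine in $(\zeta,w)$, so $G_0=0$. For K3 surfaces, the linearization is $A_m$ plus a multiple of $\p_\zeta\p_{\bar\zeta}$. It annihilates the first summand at $\zeta=0$. It maps the second summand, which does not involve $\nabla m$, into the mixed block, and that block is orthogonal to $\ker A_m$. The derivatives $\nabla^2m$ first appear at order $s^2$, and at that order only through $\cY(m)^{0\bar0}\p_\zeta\p_{\bar\zeta}\tilde P$. This proves (i).

(ii) We have $\Pi_mA_m=0$. For tori, $\Pi_m$ is the average over the fibers. Up to $s\,G(m)J\psi$, the mixed terms of $\cL_m\psi$ are vertical derivatives of $s\nabla_H\psi$ with coefficients constant on the fibers, and these have average zero.

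(iii) The kernel of $A_m$ has constant dimension, so its spectral gap is uniform on compact subsets of $\cO$. Together with a horizontal integration by parts, this gives the first inequality for K3 surfaces. For tori we integrate by parts in all directions and use the Poincar\'e inequality on the fibers. In both cases the error terms carry a factor $s$. The second inequality follows from two integrations by parts, because the principal part of $\cL_m$ is the scalar operator $\cY(m)^{a\bar b}\cD^2_{a\bar b}$.
\end{proof}

By the implicit function theorem, every $Y$ which is $C^0$-close to some $\cY(m_*)$ can be written uniquely as
\begin{equation}\label{decomp}
Y=\cY(m)+y,\qquad \Pi_my=0,
\end{equation}
with $m$ close to $m_*$. For smooth $m_*$ and $\ell\geq4$, the map $Y\mapsto(m,y)$ is smooth on an $H^\ell$ neighborhood of $\cY(m_*)$. This is the usual decomposition near a manifold of equilibria.

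\subsection{Uniform estimates}

The next proposition is the main estimate. Its constants do not depend on $\lambda$, $t_0$ or $T$.

\begin{prop}\label{apriori}
Let $K\subset\cO$ be compact, $\Lambda>0$ and $k\geq8$. There are $\delta,c,C>0$ with the following property. Suppose that $Y=\cY(m)+y$ is a smooth solution of (\ref{Yflow}) on $[t_0,T)$, decomposed as in (\ref{decomp}), and that on this interval
\begin{equation}\label{hyp}
m(\Sigma)\subset K,\qquad \|m\|_8+\|y\|_8\leq\Lambda,\qquad s+\|y\|_{C^2}\leq\delta .
\end{equation}
Then on $[t_0,T)$
\begin{align}
\|y\|_0^2&\leq Ce^{-c(t-t_0)/s(t_0)^2}\|y(t_0)\|_1^2+Cs^2,\label{ydecay}\\
\|m\|_k+\|y\|_k&\leq C\big(1+\|m(t_0)\|_{k+1}+\|y(t_0)\|_{k+1}\big).\label{high}
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: the equations for $m$ and $y$.} Put $r=\p_tm-\frac12v_m\Delta m$. By Taylor's formula and Lemma \ref{structure}(i), equation (\ref{Yflow}) becomes
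\begin{equation}\label{yeq}
\p_ty=s^{-2}\cL_my+h,\qquad h=s^{-1}G_0(m)+R_1+R_2-\cY'(m)r,
\end{equation}
where
\begin{align*}
R_1&=G_1(m,\nabla m)+sG_2(m,\nabla m,\nabla^2m)+s^{-1}G_3(m,\nabla m,s\nabla^2m)Jy,\\
R_2&=s^{-2}G_4(m,s\nabla m,s^2\nabla^2m,Jy)(Jy,Jy).
\end{align*}

Apply $\Pi_m$ to (\ref{yeq}). The term $G_0$ drops out, and $\Pi_m\cL_my$ is given by Lemma \ref{structure}(ii). Differentiating $\Pi_my=0$ in $t$ shows that $\Pi_m\p_ty$ is bilinear in $y$ and $\p_tm=r+\frac12v_m\Delta m$. Differentiating it twice along $\Sigma$ shows that $\Pi_m\Delta_Hy$ is given by fiber integrals of terms of the form
\[
R_3=G(m,\nabla m)y+G(m,\nabla m)\nabla y+G(m)(y,\nabla^2m).
\]
As $y$ is small, we can solve for $r$. We get $r=r_1+r_2$ with
\[
r_1=\Xi\int_{X_z}(R_1'+R_3)\,\nu,\qquad r_2=\Xi\int_{X_z}R_2'\,\nu .
\]
Here $R_i'$ has the same form as $R_i$, and $\Xi$ is a smooth matrix-valued function of $m$ and of integrals $\int_{X_z}G(m)y\,\nu$.

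Let $\rho=s^{-1}\|Jy\|_{C^0}$. By (\ref{hyp}), $m$ is bounded in $C^2$ and $s\rho\leq C\delta$. In particular
\begin{equation}\label{mdot}
|\p_tm|\leq C(1+\rho^2)\leq C\delta^2s^{-2}.
\end{equation}

\emph{Step 2: the $L^2$ estimate.} Let $E(\psi)=C_0(\psi,\psi)_m+\|\cD\psi\|_0^2$, with $C_0$ a large constant. Suppose that $\p_t\psi=s^{-2}\cL_m\psi+h'$. We use Lemma \ref{structure}(iii), the bound (\ref{mdot}) for the variation of $(\cdot,\cdot)_m$, and the fact that $s$ is decreasing. For small $\delta$ they give
\begin{equation}\label{linear}
\frac d{dt}E(\psi)+cs^{-2}\|J\psi\|_0^2\leq Cs^2\|h'\|_0^2+Cs^{-2}\|\Pi_m\psi\|_0^2 .
\end{equation}
Take $\psi=y$. By Step 1, $s\|h\|_0\leq C+C\delta s^{-1}\|Jy\|_0$. Hence
\begin{equation}\label{L2}
\frac d{dt}E(y)+cs^{-2}\|Jy\|_0^2\leq C .
\end{equation}
We have $E(y)\leq C\|Jy\|^2_0$, and a large multiple of $s^2$ is a supersolution of the resulting differential inequality. This proves (\ref{ydecay}).

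\emph{Step 3: higher derivatives.} For $1\leq\ell\leq k$ we define
\begin{align*}
\cE_\ell&=1+\|m\|_\ell^2+s^2\|m\|_{\ell+1}^2+\sum_{|I|\leq\ell}E(\Gamma^Iy),\\
\cN_\ell&=\|m\|_{\ell+1}^2+s^2\|m\|_{\ell+2}^2+s^{-2}\|Jy\|_\ell^2 .
\end{align*}
Here the $\Gamma_i$ are covariant derivatives along finitely many fixed vector fields which span $TX$ and project to vector fields on $\Sigma$. The last sum in $\cE_\ell$ is comparable to $\|y\|_\ell^2+\|\cD y\|_\ell^2$. We claim that for small $\delta$
\begin{equation}\label{energy}
\frac d{dt}\cE_\ell+c\,\cN_\ell\leq C(1+\rho^2)\cE_\ell .
\end{equation}

Call a quantity \emph{negligible} if for every $\epsilon>0$ it is at most
\[
(\epsilon+C\delta)\cN_\ell^{1/2}+C_\epsilon(1+\rho)\cE_\ell^{1/2}.
\]
By interpolation, $s^{-1}\|Jy\|_{\ell-1}$ is negligible. All arguments of the functions $G$ are bounded in $C^0$, and $s\|y\|_{\ell+1}\leq C\cE_\ell^{1/2}$. So the Moser inequalities for products and compositions \cite[Ch.~13, \S3]{Tay} give
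\begin{align*}
\|R_1\|_{\ell-1}&\leq C(1+\rho)\cE_\ell^{1/2}+Cs^{-1}\|Jy\|_{\ell-1},\\
s\|R_1\|_\ell+\|R_3\|_{\ell-1}+s\|R_3\|_\ell&\leq C\cE_\ell^{1/2}+C\delta\cN_\ell^{1/2},\\
\|R_2\|_\ell&\leq C\rho\,\cN_\ell^{1/2}+C\rho^2\cE_\ell^{1/2}.
\end{align*}
We also have $|R_1|+|R_3|\leq C(1+\rho)$, $|R_2|\leq C\rho^2$ and $\|\Xi\|_\ell\leq C\cE_\ell^{1/2}$. It follows that
\begin{equation}\label{negl}
\|r_1\|_{\ell-1},\ s\|r\|_\ell,\ s\|h\|_\ell\ \mbox{ are negligible},\qquad \|r_2\|_\ell\leq C\rho\,\cN_\ell^{1/2}+C\rho^2\cE_\ell^{1/2}.
\end{equation}

The bracket of a projectable field with a vertical field is vertical. Hence $[\Gamma_i,\cD]$ is a combination of $\cD$ and the identity, with coefficients bounded in $C^\infty$ uniformly in $s$. Therefore, for $|I|\leq\ell$,
\[
\|[\Gamma^I,J]y\|_0+\|[\Gamma^I,\cL_m]y\|_0\leq C\|Jy\|_{\ell-1}+C\|Jy\|_{C^0}\|m\|_\ell .
\]
For a projectable field, the fiber integral of the Lie derivative of a density is the derivative of its fiber integral. Applying this repeatedly to the relation $\Pi_my=0$ gives
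\[
\|\Pi_m\Gamma^Iy\|_0\leq C\|y\|_{\ell-1}+C\|y\|_{C^0}\|m\|_\ell .
\]
After multiplication by $s^{-1}$, both right-hand sides are negligible. Now apply (\ref{linear}) to $\psi=\Gamma^Iy$ and sum over $I$. We find that
\[
\frac d{dt}\sum E(\Gamma^Iy)+cs^{-2}\|Jy\|_\ell^2
\]
is at most the square of a negligible quantity.

On $\Sigma$, the standard energy estimate for $\p_tm=\frac12v_m\Delta m+r$ at the levels $\ell$ and $\ell+1$ gives
\begin{align*}
&\frac d{dt}\big(\|m\|_\ell^2+s^2\|m\|_{\ell+1}^2\big)+c\big(\|m\|_{\ell+1}^2+s^2\|m\|_{\ell+2}^2\big)\\
&\qquad\leq C\cE_\ell+C\big(\|r_1\|_{\ell-1}+s\|r\|_\ell\big)\cN_\ell^{1/2}+C\|r_2\|_\ell\,\cE_\ell^{1/2}.
\end{align*}
We add the two estimates, use (\ref{negl}), and take $\epsilon$ and $\delta$ small. This proves (\ref{energy}).

\emph{Step 4: conclusion.} By (\ref{hyp}), $\cE_7\leq C$. By the Sobolev inequality and interpolation,
\[
\rho^2\leq\epsilon\,\cN_7+C_\epsilon s^{-2}\|Jy\|_0^2 .
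\]
So (\ref{L2}) and (\ref{energy}) give $\int(\cN_7+\rho^2)\,dt\leq C$ over every time interval of length at most one. Gronwall's inequality then gives $\cE_k(t)\leq C\cE_k(t_0)$ for $t\leq t_0+1$.

For later times we use $\cE_{\ell+1}\leq C(1+\cN_\ell)$. If $\int\cN_\ell\,dt$ is bounded on $[t-\tau,t]$, where $\tau\leq1$, then $\cE_{\ell+1}$ is bounded at some time in the first half of this interval. By (\ref{energy}), $\cE_{\ell+1}$ and $\int\cN_{\ell+1}\,dt$ are then bounded on the second half. Induction from $\ell=7$ gives $\cE_k(t)\leq C$ for $t\geq t_0+1$. This proves (\ref{high}).
\end{proof}

\subsection{Conservation laws}

Proposition \ref{apriori} does not say where $m$ goes. We determine this from the divergence form (\ref{flow}) of the equation. In this way we avoid computing the terms of order $s^2$ in (\ref{Yflow}).

\begin{prop}\label{slow}
Consider the solution with initial data (\ref{data}). Suppose that (\ref{hyp}) holds on $[t_0,T)$, and put $\varepsilon(t)=(1+t)s+\|y\|_0^{1/2}$. Then there are sections $\tilde U(t)$ of $\cH$ such that on $[t_0,T)$
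\[
\|v_m-1\|_0+\|\beta_m\|_0+\|\tilde U-U_m\|_0+\|\p_t\tilde U-(L-\eta)\tilde U\|_{-2}\leq C\varepsilon .
\]
\end{prop}

\begin{proof}
By our assumption on $\Phi$, the identity $\int_{X_z}v\nu=\int_{X_z}\Psi=1$ is preserved. Hence $\|v_m-1\|_0\leq C\|y\|_0$.

For $\beta_m$ we need only consider tori. Let $\phi_1,\phi_2$ be functions supported in a coordinate disc of $\Sigma$, and let
\[
\chi={\rm Re}\big(\phi_j(dw^j-A^jdz)\wedge i\,d\bar z\big).
\]
Since $A$ is affine in $w$, we have $i\ddb\chi=0$. The Bott-Chern class of $\RR$ does not depend on the metric, so $\frac d{dt}\int_X\Psi\wedge\chi$ is independent of $t$ and $\lambda$. The initial value of $\int_X\Psi\wedge\chi$ is also independent of $\lambda$, because $\ho\wedge\chi=0$. Therefore
\[
\Big|s^{-1}{\rm Re}\int_X\phi_jY^{j\bar0}\,\ho\wedge\nu\Big|=\Big|\int_X\Psi\wedge\chi\Big|\leq C(1+t)\|\phi\|_0 .
\]
So the fiber average of $\beta$ is $O((1+t)s)$ in $L^2$, and $\|\beta_m\|_0\leq C\varepsilon$.

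Next we define $\tilde U$ by
\[
\int_\Sigma\la\tilde U,W\ra\ho=s^2\int_X\Psi\wedge\chi_W
\]
for all sections $W$ of $\cH$. By (\ref{blocks}), $\|\tilde U-U_m\|_0\leq C\varepsilon$. By (\ref{flow}) and Lemma \ref{test},
\[
\int_\Sigma\la\p_t\tilde U+\eta\tilde U,W\ra\ho=\int_Xs^2\omega\wedge\ho\wedge\vartheta_W-\frac{\alpha'}4\int_Xs^2(\RR-\Phi)\wedge\chi_W .
\]
By (\ref{blocks}) and the estimates just proved, $s^2\omega|_{X_z}=\theta_{U_m}+O(\varepsilon)$ in $L^2$. So the first integral on the right is $\int_\Sigma\la U_m,LW\ra\ho+O(\varepsilon)\|W\|_2$.

In the frame $e_a$, the components of $\RR$ are smooth functions of $(s,JY)$. Passing to a fixed frame costs a factor $s^{-1}$ for each horizontal index. The components with two horizontal indices vanish for the model metrics on $\C\times X_z$, as these are flat or products. Hence $s^2(\RR-\Phi)=O(s+|Jy|)$. Since $\|Jy\|_0\leq C\|y\|_0^{1/2}\|y\|_4^{1/2}$, the second integral is $O(\varepsilon)\|W\|_0$. The symmetry of $L$ completes the proof.
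\end{proof}

\section{Large initial data}\label{sec-4}

We now assume the hypotheses of Theorem \ref{main}. Let
\[
m_*(t)=\big(1,\,0,\,e^{t(L-\eta)}U_0\big).
\]
By Proposition \ref{PF}, $m_*(t)$ converges smoothly to $(1,0,c_*q)$ with $c_*>0$. It stays in a compact subset of $\cO$. For K3 fibers this is where the hypothesis of the theorem is used, and it is used nowhere else.

\subsection{The initial layer}

\begin{prop}\label{layer}
For every $\delta_0>0$ there is $\tau_0>0$ with the following property. For large $\lambda$, the solution with initial data (\ref{data}) exists up to time $t_0=\tau_0/\lambda$, and
\[
\|Y(t_0)-\cY(m_*(t_0))\|_{10}\leq\delta_0 .
\]
On $[0,t_0]$, the tensors $Y$ and $Y^{-1}$ are bounded in $C^5$ independently of $\lambda$.
\end{prop}

\begin{proof}
Let $\tau=\lambda t$ and write $\Psi(\omega_0)|_{X_z}=v_0\nu$. Then $Y(0)=(v_0,0,\theta_0)+O(\lambda^{-1/2})$ in every $C^k$. We first solve the limiting equation $\p_\tau Y^0=\cQ(Y^0)$ on each $\C\times X_z$. Take $Y^0=(v,0,\theta)$ independent of $\zeta$, with $\theta$ closed. The equation becomes
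\begin{equation}\label{fast}
\p_\tau\theta=i\ddb\Big(\frac{\theta^2}{2\nu}\Big),\qquad \p_\tau v=\frac{\theta\wedge i\ddb v}{\nu}\qquad\mbox{on }X_z,
\end{equation}
with initial data $(\theta_0,v_0)$.

We use the following theorem \cite[Theorem 3]{PPZ4}. On a compact K\"ahler $n$-fold, with K\"ahler metric $\theta_0$ and any smooth volume form $d\mu$, the flow $\p_\tau\phi=(\theta_0+i\ddb\phi)^n/d\mu$ with $\phi(0)=0$ exists for all time, and $\phi$ minus its average converges smoothly. So on each fiber $\theta(\tau)$ exists for all time and converges smoothly. The limit is stationary, and hence equals $\theta_{U_0}$.

We need this convergence to hold with all derivatives in $z$. Write $\theta=\theta_{U_0}+i\ddb\phi$ with $\int_{X_z}\phi\,\nu=0$. Then
\[
\p_\tau\phi=\big(\theta_{U_0}\wedge i\ddb\phi+\tfrac12(i\ddb\phi)^2\big)/\nu .
\]
The linear part has a spectral gap on functions of mean zero, uniformly in $z$. By linearized stability \cite[\S9.1]{Lun}, $\phi=0$ is exponentially stable in each H\"older space $C^{k,\gamma}(X_z)$, $k\geq2$, again uniformly. Continuous dependence on $z$ and the compactness of $\Sigma$ show that $\phi$ and its vertical derivatives decay exponentially, uniformly in $z$.

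Now trivialize $X$ smoothly over a disc in such a way that $\nu$ is independent of $z$, using Moser's argument. Each derivative $\psi$ of $\phi$ in the base variables has mean zero. It solves $\p_\tau\psi=\theta\wedge i\ddb\psi/\nu+h$, where every term of $h$ contains a factor of $\phi$ with fewer base derivatives. The operator here is self-adjoint in $L^2(\nu)$ and has a uniform gap. By induction and parabolic regularity, all derivatives of $\phi$ decay exponentially. The same argument applies to $v-1$, which has mean zero, and $v\geq\min v_0$ by the maximum principle. Thus $Y^0(\tau)\to\cY(m_*(0))$ in $C^\infty(X)$. We choose $\tau_0$ with $\|Y^0(\tau_0)-\cY(m_*(0))\|_{10}\leq\delta_0/2$.

On $[0,\tau_0]$, $Y^0$ solves (\ref{Yflow}) up to an error $O(\lambda^{-1/2})$ in every $C^k$. So $\psi=Y-Y^0$ satisfies
\[
\p_\tau\psi=\cL^0\psi+G(J\psi)(J\psi,J\psi)+O(\lambda^{-1/2}).
\]
Here $\cL^0\psi$ is linear in $J\psi$, its coefficients are bounded in $C^\infty$, and its principal part is $(Y^0)^{a\bar b}\cD^2_{a\bar b}+O(\lambda^{-1/2})$. Let
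\[
\cE=\sum_{|I|\leq10}\big(\|\Gamma^I\psi\|_0^2+\|\cD\Gamma^I\psi\|_0^2\big).
\]
The second inequality of Lemma \ref{structure}(iii) holds for $\cL^0$, with the same proof. Together with the commutator and Moser estimates used above, it gives
\[
\frac{d\cE}{d\tau}+c\|J\psi\|_{10}^2\leq C\cE+C\lambda^{-1}
\]
as long as $\|\psi\|_{C^2}$ is small. Since $\cE(0)=O(\lambda^{-1})$, for large $\lambda$ the solution exists on $[0,\tau_0]$ and satisfies $\|\psi\|_{10}=O(\lambda^{-1/2})$. Finally $m_*(t_0)\to m_*(0)$ as $\lambda\to\infty$.
\end{proof}

\subsection{Convergence}

\begin{prop}\label{conv}
For large $\lambda$ the solution exists for all time, and $Y$ and $Y^{-1}$ are bounded in $C^5$ independently of $\lambda$ and $t$. There is $c_\lambda>0$ such that $Y(t)\to(1,0,c_\lambda\theta_q)$ exponentially in every $C^k$.
\end{prop}

\begin{proof}
Let $K\subset\cO$ be a compact neighborhood of the closure of the set of values of $m_*$. Let $\Lambda=1+\sup_t\|m_*(t)\|_{10}$. Choose $\delta_1\in(0,1)$ so small that, for large $\lambda$, the inequality
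\begin{equation}\label{boot}
\|m-m_*\|_8+\|y\|_8<\delta_1
\end{equation}
implies (\ref{hyp}) for $k=9$ and keeps $Y$ well inside the region where (\ref{decomp}) is defined.

Let $\delta_0\ll\delta_1$ and take $t_0$ from Proposition \ref{layer}. Then $\|m-m_*\|_{10}+\|y\|_{10}\leq C\delta_0$ at $t_0$. Let $[t_0,T)$ be the maximal interval on which the solution exists and (\ref{boot}) holds. The constants below do not depend on $\delta_0$, $\lambda$ or $T$.

By Proposition \ref{apriori}, on $[t_0,T)$ we have $\|m\|_9+\|y\|_9\leq C$ and
\begin{equation}\label{eps}
\varepsilon(t)\leq C\delta_0^{1/2}e^{-(t-t_0)}+C\lambda^{-1/4}e^{-\eta t/4}.
\end{equation}
The semigroup $e^{t(L-\eta)}$ is bounded on $H^{-2}$. So Proposition \ref{slow} and Duhamel's formula give
\[
\|m-m_*\|_{-2}+\|y\|_0\leq C\Big(\delta_0+\sup\varepsilon+\int_{t_0}^T\varepsilon\,dt\Big)\leq C\big(\delta_0^{1/2}+\lambda^{-1/4}\big).
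\]
Interpolating with the $H^9$ bound, we obtain
\[
\|m-m_*\|_8+\|y\|_8\leq C\big(\delta_0^{1/2}+\lambda^{-1/4}\big)^{1/11}.
\]
We fix $\delta_0$ small and then take $\lambda$ large, so that the right side is at most $\delta_1/2$. Since $H^9(X)\subset C^5(X)$, a finite $T$ would not be maximal. Hence $T=\infty$.

The right side of (\ref{eps}) decays exponentially. By Duhamel's formula and Proposition \ref{PF}, $\tilde U(t)\to c_\lambda q$ exponentially in $H^{-2}$ for some $c_\lambda$. Thus $m\to(1,0,c_\lambda q)$ and $y\to0$ exponentially in $H^8$. As $m$ takes values in $K$, we have $c_\lambda>0$.

In particular $s+\|y\|_{C^2}\to0$. So for each $k$, Proposition \ref{apriori} applies from some time on, and $m$ and $y$ are bounded in $H^k$. Interpolation gives exponential convergence in every $C^k$.
\end{proof}

\subsection{Collapsing of the fibers}

\begin{proof}[Proof of Theorem \ref{main}]
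In the coordinates $(\zeta,w)$, the metric $s^2\omega$ is uniformly positive and has bounded $2$-jet. Hence $|Rm|_\omega\leq Cs^2$, which is (a).

Recall that $\theta_q^2=\la q,q\ra\nu$. By Proposition \ref{conv}, (\ref{cof}) and (\ref{blocks}),
\[
s^4\omega\to\tfrac12c_\lambda^2\la q,q\ra\ho,\qquad s^4\cM\to\tfrac12c_\lambda^2,\qquad s^2\omega|_{X_z}\to c_\lambda\theta_q,
\]
exponentially and with all derivatives. This proves (c) and the smooth convergence in (b).

For the metric $\omega/\cM$, the fibers have diameter $O(s)$. The squared norm of $dz$ is $\cM P^{0\bar0}/\det P$, and it converges to the squared norm of $dz$ for $\omega_\Sigma$. So $p$ is $(1+o(1))$-Lipschitz. Conversely, the horizontal lift of a curve in $\Sigma$ is longer than the curve by a factor of at most $1+o(1)$. Hence $p$ is an $o(1)$ Gromov-Hausdorff approximation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
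The stated examples are covered by Proposition \ref{PF} and Remark \ref{CG}. Take $\theta_0=\theta_q$, so that $e^{tL}U_0=e^{\eta t}q$ is a K\"ahler class on every fiber. By Remark \ref{exact}, the data (\ref{data}) lie in the Bott-Chern class of $\Psi(\omega_0)$.

The form $\Psi(\omega_0)$ enters the limiting system (\ref{fast}) only through the linear equation for $v$. In the whole proof we used only a positive lower bound for $v_0$ and bounds for finitely many derivatives of $\Psi(\omega_0)$. So a single $\lambda$ works for all metrics in a $C^\infty$ neighborhood of $\omega_0$ in its class. The corresponding initial data form an open set.
\end{proof}

\section{Stationary points with $V=0$}\label{sec-5}

We recall the setting of \cite{FHP2,FHP}. A vanishing spinorial pair is a Riemann surface $\Sigma$ with a nonconstant meromorphic function $\varphi$ such that $\varphi^*\mathcal{O}(2)\cong K_\Sigma$. Equivalently, there is a holomorphic $1$-form $\mu$ with divisor $2\varphi^{-1}(\infty)$. Such a pair and a compact hyperk\"ahler $4$-manifold define a generalized Calabi-Gray manifold. On it, $\ho$ is a constant multiple of $(1+|\varphi|^2)^2\,i\mu\wedge\bar\mu$, and
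\[
-\kappa\,\ho=\frac{2i\,d\varphi\wedge d\bar\varphi}{(1+|\varphi|^2)^2},\qquad N=\frac{(1-|\varphi|^2,\ 2{\rm Re}\,\varphi,\ 2{\rm Im}\,\varphi)}{1+|\varphi|^2}.
\]
It is proved in \cite[\S2.3]{FHP2} that if $\Delta u=2\kappa u$, and $u>0$ at the ramification points of $\varphi$, then
\begin{equation}\label{ef}
e^f=\tfrac12\big(u+\sqrt{u^2-2\alpha'\kappa}\big)
\end{equation}
gives a smooth solution $\omega_f$ of the Hull-Strominger system. These are the stationary points of the flow in \cite{FHP}. The components of $N$ solve $\Delta u=2\kappa u$.

\begin{prop}\label{curve}
There is a vanishing spinorial pair of genus $4$ with the following properties.
\begin{enumerate}
\item[(i)] $N_1<0$ at all ramification points.
\item[(ii)] $\int_\Sigma N_1\sqrt{-\kappa}\,\ho>0$.
\item[(iii)] There is an isometry of $\ho$ which takes $\varphi$ to $-\varphi$.
\end{enumerate}
\end{prop}

\begin{proof}
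For small $\epsilon\neq0$, consider the curve
\[
H_\epsilon(x,y)=(y-1)(2y^2-1-x^4)-\epsilon=0
\]
in the total space of $\mathcal{O}(2)\to\C\mathbb{P}^1$. Over $x=\infty$ it has three distinct points, at which $y/x^2$ equals $0$ and $\pm2^{-1/2}$. On the affine part, $\p_xH_\epsilon$ vanishes only at $x=0$, where the three roots $y$ are simple. So the curve is smooth. It is connected, because it is the cyclic cover $x^4=2y^2-1-\epsilon/(y-1)$ and the right side has a simple pole. We call it $\Sigma$.

The form $\mu=dx/\p_yH_\epsilon$ is holomorphic and has divisor $2x^{-1}(\infty)$. Hence $\Sigma$ has genus $4$, and $(\Sigma,\varphi)$ with $\varphi=rx$ is a vanishing spinorial pair for every $r>0$. The map $x\mapsto-x$ gives (iii).

The discriminant $d_\epsilon(x)$ of $H_\epsilon$ with respect to $y$ has degree $12$, and $d_0$ is a nonzero multiple of $(1+x^4)(1-x^4)^2$. So the branch values of $x$ tend to the unit circle as $\epsilon\to0$. Thus (i) holds for any fixed $r>1$, once $\epsilon$ is small.

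The measure $\sqrt{-\kappa}\,\ho$ is a constant multiple of $|\mu||dx|$. So the integral in (ii) is a positive multiple of
\[
I(r,\epsilon)=\int_\C\frac{1-r^2|x|^2}{1+r^2|x|^2}\,w_\epsilon(x)\,i\,dx\wedge d\bar x,\qquad w_\epsilon(x)=\sum_{H_\epsilon(x,y)=0}\frac1{|\p_yH_\epsilon(x,y)|}.
\]
For large $|x|$ we have $w_\epsilon\leq C|x|^{-4}$. On bounded sets $w_\epsilon\leq C|d_\epsilon|^{-1/2}$. This is bounded in $L^{3/2}$ uniformly in $\epsilon$, because the zeros of $d_0$ have order at most two. By Vitali's theorem, $I$ is continuous at $(1,0)$.

For $\epsilon=0$ the roots are $1$ and $\pm y_0$, where $2y_0^2=1+x^4$. The corresponding values of $|\p_yH_0|$ are $|1-x^4|$ and $4|y_0||1\mp y_0|$. We also have
\[
(|1+y_0|+|1-y_0|)^2=2+|1+x^4|+|1-x^4| .
\]
It follows that
\begin{align*}
w_0(x)&=\frac1{|1-x^4|}\left(1+\sqrt{\frac{2+|1+x^4|+|1-x^4|}{2|1+x^4|}}\right),\\
|x|^{-4}w_0(1/\bar x)&=\frac1{|1-x^4|}\left(1+\sqrt{\frac{2|x|^4+|1+x^4|+|1-x^4|}{2|1+x^4|}}\right).
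\end{align*}
The first expression is strictly larger than the second for $0<|x|<1$. Reflecting in the unit circle, we obtain
\[
I(1,0)=\int_{|x|<1}\frac{1-|x|^2}{1+|x|^2}\Big(w_0(x)-|x|^{-4}w_0(1/\bar x)\Big)\,i\,dx\wedge d\bar x>0 .
\]
We now take $r$ slightly larger than $1$, and then $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{V=0}]
Take the pair of Proposition \ref{curve} and any $\alpha'>0$. For $c\geq0$ let $u=-cN_1$, define $e^f\geq0$ by (\ref{ef}), and let $V(c)=\int_\Sigma e^fN\,\ho$. This is a continuous function of $c$. By (i), every $c>0$ gives a smooth solution. By (iii), $V_2=V_3=0$. By (ii),
\[
V_1(0)=\sqrt{\alpha'/2}\int_\Sigma N_1\sqrt{-\kappa}\,\ho>0,
\]
whereas
\[
\lim_{c\to\infty}\frac{V_1(c)}c=-\int_{\{N_1<0\}}N_1^2\,\ho<0 .
\]
Hence $V(c)=0$ for some $c>0$.

A connected unramified cover of degree $n$ is a vanishing spinorial pair of genus $3n+1$, and the solution pulls back to it with $V=0$. Renormalizing $\ho$ by a constant only rescales $\alpha'$, which was arbitrary.
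\end{proof}

\section{Further directions}\label{sec-6}

Theorem \ref{main} leaves several questions open. Our lower bound for $\lambda$ is not explicit, whereas inside their ansatz Fei-Huang-Picard have the explicit condition $e^{2f}\geq-\alpha'\kappa/2$. We have also kept $\Phi$ fixed, and have not coupled the flow to an evolving metric on a gauge bundle.

For K3 fibers, Proposition \ref{PF} keeps $e^{tL}U_0$ in the positive cone. It does not prevent this class from reaching the wall of a $(-2)$-curve in some fiber. Our proof applies on every compact time interval before that happens. The linear equation continues across the wall, which suggests that the Anomaly flow should continue on a flop of $X$. We do not prove this.

Finally, the operator $L$ depends only on the period map, so it is also defined away from the singular fibers of a general torus or K3 fibration. It would be interesting to know whether its first eigensection governs the flow in that setting, which includes simply connected threefolds. This would require local models for the flow near the singular fibers.

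\end{document}
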